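\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kslash}{k \hspace{-0.2cm} / \,}
\newcommand{\eslash}{\epsilon \hspace{-0.17cm} / \,}

\begin{document}

\title{\bf On the complete set of Lorentz invariance relations between
parton distributions and their violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lorentz invariance relations between parton distributions are broken by the
gauge link, and the breaking terms are known for collinear twist-3 functions.
We treat the problem at fixed transverse separation, for all twists and any
target spin $j$. All relations follow from one selection rule: the quark
correlator carries no angular momentum about the axis joining the two quark
fields. There are $32j^2+16j+4$ relations, and $4j(2j-1)$ of them contain only
leading-twist functions. The violation of each is given exactly by the color
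torque on the Wilson line about that axis. Two calculations follow the model
independent analysis. In QCD at large transverse momentum, two of the relations
are violated for physical hadrons by terms fixed by twist-2 distributions.
In a class of bag models with a gauge field, none of the relations survives.
\end{abstract}

\section{Introduction}

Transverse momentum dependent parton distributions (TMDs) and higher-twist
distributions describe many spin and azimuthal asymmetries in hard processes.
They are numerous, so constraints among them are valuable. The Lorentz
invariance relations (LI-relations) of Refs.~\cite{mulders} are such
constraints. They arise if the quark-quark correlator depends only on the quark
momentum and on the momentum and spin of the target. The gauge link adds a
further vector and invalidates this derivation~\cite{kundu,goeke03}. Schlegel
and Metz~\cite{schlegel} showed in gauge invariant model calculations that four
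collinear relations for a spin-$\frac12$ target indeed fail.

Later work counted the link dependent amplitudes for spin
$\frac12$~\cite{goeke05} and spin 1~\cite{kumano21}, and listed the nucleon
relations through twist 3~\cite{teckentrup}. For collinear twist-3 functions
the missing terms were identified with three-parton
correlations~\cite{belitsky,kanazawa}. An example is
\begin{equation}\label{known}
g_T(x)=g_1(x)+\frac{d}{dx}g_{1T}^{(1)}(x)
-2\,{\rm P}\!\!\int dx'\,\frac{G_{FT}(x,x')}{(x-x')^2}\,.
\end{equation}
Analogous results exist for spin 1, for gluons and for off-forward matrix
elements~\cite{extensions}. All of these exact relations are integrated over
$k_T$. The collinear nucleon relations are restored in a generalized
Wandzura-Wilczek approximation, which suggested that the violation is
small~\cite{metz09}.

Here we go beyond these results in four ways.
\begin{enumerate}
\item We find all LI-relations for quark TMDs, without $k_T$-integration, for
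any twist and spin. For $j\ge1$ some of them involve no higher-twist function.
\item We give the violation of each one exactly, as a matrix element with a
single field strength.
\item We show that at fixed $k_T$ the violation in QCD has a twist-2 part, and
compute it for two relations.
\item We prove that no linear combination of the relations holds throughout a
class of gauge field models. Counting amplitudes shows only that a violation is
allowed.
\end{enumerate}
We use the position space description of TMDs of Ref.~\cite{musch} and the
standard formula for deforming a Wilson line~\cite{balitsky}. A torque about the
longitudinal axis was introduced by Burkardt for orbital angular
momentum~\cite{burkardt}. Rotations were used in Ref.~\cite{lorce11} to explain
other, model specific relations.

\section{Model independent analysis}

Consider a target of mass $M$ and spin $j$ at rest. We regard the correlator
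\begin{equation}\label{corr}
\Phi_{\sigma'\alpha,\sigma\beta}(z|C)=\langle P,\sigma'|\bar\psi_\beta(0)\,
{\cal W}_C(0;z)\,\psi_\alpha(z)|P,\sigma\rangle ,\qquad
{\cal W}_C={\cal P}\exp\Big\{-ig\int_C dX^\mu A_\mu\Big\},
\end{equation}
as a matrix in the product of target spin space and Dirac space. The path $C$
is the staple $0\to\eta v\to\eta v+z\to z$, with $v_T=0$ and $\eta\to\infty$.
The vector $v$ may equal the light-like vector $n$, where
$n\cdot a=a^+=(a^0+a^3)/\sqrt2$, or lie off the light cone. The TMDs
parameterize the projections $\Phi^{[\Gamma]}=\frac12{\rm Tr}(\Phi\Gamma)$ of
\begin{equation}\label{tmd}
\Phi(x,k_T)=\int\frac{dz^-d^2b}{(2\pi)^3}\,
e^{ixP^+z^--ik_T\cdot b}\,\Phi(z|C),\qquad z^+=0,\quad z_T=b .
\end{equation}
The spatial part of $z$ is $\vec z=(b,-P\cdot z/M)$. We take $b\neq0$ and set
$\vec e=\vec z/|\vec z|$.

Let $\vec J$ be the target spin matrices and $\vec s=\vec\Sigma/2$ the Dirac
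spin matrices. For a rotation $R$ with rotation vector $\vec\theta$, covariance
of the states and fields gives
\begin{equation}\label{cov}
\Phi(Rz|RC)=D(R)\,\Phi(z|C)\,D(R)^{-1},\qquad
D(R)=e^{-i\vec\theta\cdot(\vec J+\vec s)} .
\end{equation}
Rotations about the 3-axis fix the dependence on the direction of $b$. The
reflection $\Pi$ in the plane containing $b$ and the 3-axis leaves $z$ and $C$
unchanged, so $\Phi=\Pi\Phi\Pi^{-1}$. The Dirac part of $\Pi$ is traceless.
Hence conjugation by $\Pi$ is a traceless involution, and half of the
$16(2j+1)^2$ components survive. Through hermiticity, which relates $z$ to $-z$,
they correspond to $8(2j+1)^2$ real TMDs.

By an LI-relation we mean a linear relation that holds for every covariant,
parity invariant correlator depending on $z$ but not on $v$. Rotations about
$\vec e$ leave both $P$ and $z$ fixed. For such a correlator Eq.~(\ref{cov})
therefore implies
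\begin{equation}\label{rule}
K\Phi\equiv\big[\,\vec e\cdot(\vec J+\vec s),\,\Phi\,\big]=0 .
\end{equation}

There are no further relations. To see this, take any $\Phi$ on the plane
$z^+=0$ that respects rotations about the 3-axis, the reflection, and
Eq.~(\ref{rule}). For any space-like $z$ we have $|z^0|<|\vec z|$, so some
rotation $R$ achieves $(Rz)^+=0$. Define $\Phi(z)=D(R)^{-1}\Phi(Rz)D(R)$. Two
choices of $R$ differ by a rotation about the 3-axis and a rotation about
$\vec z$, so the definition is unambiguous. The extension is covariant, parity
invariant and independent of $v$. Thus {\it the selection rule (\ref{rule}) is
equivalent to the complete set of LI-relations}.

The relations are now easy to count. The operator $\vec e\cdot(\vec J+\vec s)$
has two extreme eigenvalues of multiplicity 2, and $2j$ others of multiplicity 4.
So $\ker K$ has dimension $8+32j$. The reflection exchanges the eigenspaces of
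$K$ with eigenvalues $m$ and $-m$. Its trace on $\ker K$ therefore equals its
total trace, which is zero. This leaves $4+16j$ amplitudes and
\begin{equation}\label{count}
8(2j+1)^2-(4+16j)=32j^2+16j+4
\end{equation}
independent relations. For $j=\frac12$ these are the numbers 12 and 20 of the
amplitudes $A_i$ and $B_i$ in Ref.~\cite{goeke05}. For $j=1$ there are 52
relations.

Next we write some of them out. Put $\delta\vec a=\vec z\times\vec a$ and
$\delta a^0=0$, that is,
\begin{equation}
\delta a^i=\varepsilon^{ij}(b^ja^3-z^3a^j),\qquad
\delta a^3=\sqrt2\,\delta a^+=\varepsilon^{ij}b^ia^j ,
\end{equation}
where repeated indices $i,j,l$ are transverse. For a vector or axial vector
projection $V^\mu$ and target polarization $\vec S$,
\begin{equation}\label{vec}
-i|\vec z|\,KV^\mu=\delta V^\mu-\delta\vec S\cdot\partial V^\mu/\partial\vec S .
\end{equation}
For tensor projections each Lorentz index is varied. We use the TMDs of
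Ref.~\cite{bacchetta07} and the transforms~\cite{boer11}
\begin{equation}
\tilde f^{(r)}(x,b)=r!\Big(-\frac{2}{M^2}\frac{\partial}{\partial b^2}\Big)^r
\int d^2k_T\,e^{ik_T\cdot b}f(x,k_T^2),
\end{equation}
which formally become the usual moments $f^{(r)}(x)$ at $b=0$. With
$B^{ij}=b^ib^j-\frac12b^2\delta^{ij}$, the rules for going to $(x,b)$-space are
\begin{equation}
k^if\to iM^2b^i\tilde f^{(1)},\quad
(k^ik^j-\tfrac12k_T^2\delta^{ij})f\to-\tfrac12M^4B^{ij}\tilde f^{(2)},\quad
z^3\to\frac{i}{M}\,\partial_x .
\end{equation}

For a transversely polarized nucleon and $\Gamma=\gamma^+\gamma_5$, the
{\it rhs} of (\ref{vec}) is $\varepsilon^{ij}b^iS^j\Delta_g$, with
\begin{equation}\label{Dg}
\Delta_g=\tilde g_T+\tfrac14M^2b^2\,\tilde g_T^{\perp(2)}
-\tilde g_{1L}-\partial_x\tilde g_{1T}^{(1)} .
\end{equation}
For $\Gamma=i\sigma^{i+}\gamma_5$ the corresponding expression is
\begin{equation}
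iM\Big[\tfrac12b^2\delta^{ij}\big(\tilde h_T^{(1)}-\tilde h_T^{\perp(1)}
-\tilde h_{1L}^{\perp(1)}\big)
-B^{ij}\big(\tilde h_T^{(1)}+\tilde h_T^{\perp(1)}+\tilde h_{1L}^{\perp(1)}
+\partial_x\tilde h_{1T}^{\perp(2)}\big)\Big]\varepsilon^{jl}S^l .
\end{equation}
Its trace part is the known relation~\cite{teckentrup} $\Delta_h=0$, where
\begin{equation}\label{Dh}
\Delta_h(x,k_T^2)=h_T-h_T^\perp-h_{1L}^\perp .
\end{equation}
For an unpolarized target of any spin one has $V^+=f_1$, $V^i=k^if^\perp/P^+$
and $V^-=(M/P^+)^2f_3$. The rule reads $\vec z\times\vec V=0$, which is
$\Delta_f=0$ with
\begin{equation}\label{Df}
\Delta_f(x,k_T^2)=\partial_xf^\perp-M^2\frac{\partial}{\partial k_T^2}(f_1-2f_3).
\end{equation}
Its first $k_T^2$-moment is the twist-4 relation of Ref.~\cite{lorce15}.

For higher spin a new type of relation appears. Every Dirac matrix is a sum of
rotational scalars and vectors, so it carries weight $0$ or $\pm1$ about
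$\vec e$. With the target spin quantized along $\vec e$, Eq.~(\ref{rule}) then
requires
\begin{equation}\label{lt}
\Phi^{[\Gamma]}_{\sigma'\sigma}=0\qquad\mbox{for}\quad|\sigma'-\sigma|\ge2 .
\end{equation}
This applies in particular to the four leading-twist projections, and it is the
only constraint on them. Indeed, these four matrices can be chosen to lie one
each in the rotation invariant spaces spanned by $\gamma^\mu(1\pm\gamma_5)$ and
by $\sigma^{\mu\nu}(1\pm\gamma_5)$. Since $\vec e$ is not along the 3-axis, each
has nonzero components of all three weights $0,\pm1$. Any entries with
$|\sigma'-\sigma|\le1$ can therefore be completed to a solution of (\ref{rule}).
There are $2j(2j-1)$ pairs with $|\sigma'-\sigma|\ge2$. Multiplying by four and
halving for parity, we find {\it exactly $4j(2j-1)$ LI-relations among the
leading-twist TMDs}.

As an example take spin 1, with rest frame polarization tensor
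$T^{ab}$~\cite{bacchetta00}. The tensor polarized part of $\Phi^{[\gamma^+]}$ is
\begin{equation}
T^{ab}Y^{ab}=\tfrac32T^{33}f_{1LL}+2T^{i3}\frac{k^i}{M}f_{1LT}
+2T^{ij}\frac{k^ik^j-\frac12k_T^2\delta^{ij}}{M^2}f_{1TT},
\end{equation}
with $Y$ symmetric and traceless. For $b$ along the 1-axis,
\begin{equation}
Y^{33}=\tilde f_{1LL},\qquad Y^{13}=iMb\,\tilde f^{(1)}_{1LT},\qquad
Y^{11,22}=-\tfrac12\tilde f_{1LL}\mp\tfrac12M^2b^2\tilde f^{(2)}_{1TT}.
\end{equation}
Eq.~(\ref{lt}) says that $Y$ is isotropic in the plane normal to $\vec z$, so
$(z^3)^2(Y^{11}-Y^{22})-2z^3b\,Y^{13}+b^2(Y^{33}-Y^{22})=0$. This gives
\begin{equation}\label{spin1}
\tfrac32\,\tilde f_{1LL}+2\,\partial_x\tilde f^{(1)}_{1LT}
+\big(\partial_x^2-\tfrac12M^2b^2\big)\tilde f^{(2)}_{1TT}=0 .
\end{equation}
All three functions are T-even and of leading twist. Eq.~(\ref{spin1}) must hold
in every covariant model without a gauge link. To our knowledge it has not been
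noted before.

We now restore the link. A rotation $R_\theta$ about $\vec e$ keeps the end
points of $C$ fixed but moves the rest of the path. Eq.~(\ref{cov}) gives
\begin{equation}\label{ward}
K\Phi(z|C)=i\,\frac{d}{d\theta}\,\Phi(z|R_\theta C)\Big|_{\theta=0}.
\end{equation}
A point $X$ of the path moves with velocity
$\Omega^\mu(X)=(0,\vec e\times\vec X)$. At fixed end points a Wilson line varies
as $\delta{\cal W}=-ig\int_C{\cal W}F_{\mu\nu}\,\delta X^\mu dX^\nu\,{\cal W}$
\cite{balitsky}. Therefore
\begin{equation}\label{exact}
K\Phi=\Theta\equiv g\int_CdX^\nu\,\Omega^\mu(X)\,
\langle P,\sigma'|\bar\psi(0)\,{\cal W}(0;X)F_{\mu\nu}(X){\cal W}(X;z)\,
\psi(z)|P,\sigma\rangle .
\end{equation}
The insertion equals
$-g\,\vec e\cdot[\vec X\times(\vec E\,dX^0+d\vec X\times\vec B)]$. It is the
torque of the color Lorentz force about the axis through the quark fields.

The eigenvalues $m$ of $K$ are integers, so Eq.~(\ref{exact}) can be inverted.
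Denoting the projections on the eigenspaces by a subscript,
\begin{equation}\label{solve}
\Phi=\Phi_0+\sum_{m\neq0}\frac{\Theta_m}{m},\qquad
\Phi_0=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Phi(z|R_\theta C).
\end{equation}
The part $\Phi_0$ obeys all LI-relations. Hence {\it the violation of every
relation, at any $b$ and any twist, is given exactly by the single correlator
$\Theta$}. For the nucleon $|m|\le2$, and the sum in (\ref{solve}) equals
$\frac14K(5-K^2)\Theta$. The derivation uses no equation of motion and holds for
any path, including staples of finite length. For a straight link $\Omega$
vanishes on the path and all relations hold.

For instance, the spin dependent part of (\ref{exact}) with
$\Gamma=\gamma^+\gamma_5$ reads
\begin{equation}
i\varepsilon^{ij}b^iS^j\,\Delta_g(x,b)=\int\frac{dz^-}{2\pi}\,
e^{ixP^+z^-}\,|\vec z|\,\Theta^{[\gamma^+\gamma_5]} .
\end{equation}
This extends Eq.~(\ref{known}) to finite $b$. As a check, take $v=n$, $z^->0$
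and $b\to0$. The two legs then combine into an integral of $F^{+i}(tn)$ over
$t>0$ with weight $\min(t,z^-)$. Its Fourier transform is
$(e^{i\omega z^-}-1)/\omega^2$, which is the double pole in (\ref{known}).

The result survives renormalization. For $v^2\ne0$ the staple operator is
renormalized by a scalar factor depending on lengths and cusp
angles~\cite{dorn}. The soft factor is also a scalar function of
invariants~\cite{ji05}. The rotation $R_\theta$ changes none of these
quantities, and in particular it preserves $\zeta=(2P\cdot v)^2/v^2$. Thus
Eqs.~(\ref{ward})--(\ref{solve}) hold with the same factors applied to $\Phi$
and $\Theta$, and $\Theta$ needs no counterterm of its own. The
$x$-derivatives are taken at fixed $v$. If the TMDs are rescaled by an
$x$-dependent factor, as in some other schemes, that factor must be
differentiated too.

\section{Model calculations}

It remains to show that the torque does not vanish. We begin with QCD at
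$k_T\gg M$, where a calculation for parton targets determines the result for any
hadron. At leading power~\cite{ji05,bbdm},
\begin{equation}\label{fact}
\Phi(x,k_T)=\sum_{\rm partons}\int_x^1\frac{d\xi}{\xi}\,F(\xi)\,
\hat\Phi(y,k_T),\qquad y=x/\xi ,
\end{equation}
where $F$ is a twist-2 distribution and $\hat\Phi$ refers to a massless parton
with $p^+=\xi P^+$ and $p_T=0$. The terms $h_{1L}^\perp$ in (\ref{Dh}) and $f_1$
in (\ref{Df}) are suppressed by $M^2/k_T^2$. Twist-3 tails have been computed in
Refs.~\cite{bbdm,chen}. We also need the twist-4 component and the dependence on
$v$, so we derive the full matrix. We take $v$ time-like with $\zeta\gg M^2$.

At ${\cal O}(\alpha_s)$ only the emission of a gluon with momentum $l=p-k$
contributes to the tail for a quark:
\begin{equation}
\hat\Phi=\frac{\alpha_sC_F}{4\pi^2l^+}\sum_\epsilon\chi\bar\chi,\qquad
\chi=\Big[\frac{\kslash\eslash}{k^2}+\frac{v\cdot\epsilon}{v\cdot l}\Big]u(p),
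\qquad k^2=-\frac{k_T^2}{1-y}.
\end{equation}
We choose $\epsilon^+=0$ and write $\kappa=k^1+ik^2$,
$\epsilon_\pm=\epsilon^1\pm i\epsilon^2$. Then
\begin{equation}
\frac{v\cdot\epsilon}{v\cdot l}
=-w\Big(\frac{\epsilon_+}{\kappa}+\frac{\epsilon_-}{\bar\kappa}\Big),
\qquad w=\frac{k_T^2}{k_T^2+(\xi-x)^2\zeta}.
\end{equation}
For the Weyl spinors $u_R=N(1,0)$ and $u_L=N(0,1)$, with $N^2=\sqrt2p^+$,
multiplication of the $2\times2$ matrices gives
\begin{align}
\chi_R&=(1-w)\frac{\epsilon_+}{\kappa}\,u_R
+\frac{\epsilon_-}{\bar\kappa}(y-w+\tau)u_R,
&\tau u_R&=N\Big(0,\frac{\kappa}{\sqrt2p^+}\Big),\nonumber\\
\chi_L&=(1-w)\frac{\epsilon_-}{\bar\kappa}\,u_L
+\frac{\epsilon_+}{\kappa}(y-w+\tau)u_L,
&\tau u_L&=N\Big(\!-\frac{\bar\kappa}{\sqrt2p^+},0\Big).
\end{align}
The two polarizations are $(\epsilon_+,\epsilon_-)=(\sqrt2,0)$ and $(0,\sqrt2)$.
Split $u\bar u=\rho_e+\rho_o$ into chiral-even and chiral-odd parts, and put
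$a=\alpha_sC_F/2\pi^2$. We obtain
\begin{multline}\label{phihat}
\hat\Phi=\frac{a}{(1-y)p^+k_T^2}\Big\{(1-w)^2\rho_e
+(y-w+\tau)\rho_e(y-w+\bar\tau)\\
+(1-w)\big[(y-w+\tau)\rho_o+\rho_o(y-w+\bar\tau)\big]\Big\}.
\end{multline}

The projections can be read off, because $(1+\tau/y)u$ is proportional to the
spinor of an on-shell quark with momentum $(k^+,k_T)$. For such a quark the
vector projection is proportional to $k^\mu$. The tensor projection is
proportional to $S^\mu k^\nu-S^\nu k^\mu$, with $S^+=0$ and $S\cdot k=0$.
Writing $\hat\Phi^{[\gamma^-]}=\hat f_3/(p^+)^2$, we find
\begin{equation}\label{quark}
\hat h_T^\perp=-\hat h_T=\frac{a}{k_T^2}\frac{1-w}{1-y},\qquad
\hat f^\perp=\frac{a}{k_T^2}\Big[\frac{1-w}{1-y}-1\Big],\qquad
\hat f_3=\frac{a}{2(1-y)} .
\end{equation}
At $w=0$ the function $\hat f^\perp$ agrees with Ref.~\cite{chen}.

For a gluon target with purely transverse polarization the link does not
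contribute. The amplitude is $\kslash\eslash/k^2$ acting on the antiquark
spinor. Up to a phase, its right-handed part is
\begin{equation}
(\sqrt2\,l^+)^{1/2}\Big(y\frac{\epsilon_-}{\bar\kappa}
-(1-y)\frac{\epsilon_+}{\kappa}\,,\;
\frac{\epsilon_++\epsilon_-\kappa/\bar\kappa}{\sqrt2p^+}\Big).
\end{equation}
Summing over chiralities and averaging over polarizations gives
$\hat f^\perp=a_g(2y-1)/k_T^2$ and $\hat f_3=a_g$, with
$a_g=\alpha_sT_F/2\pi^2$. In (\ref{fact}) the twist-3 kernels are integrated with
$F(\xi)/\xi^2$. The kernel $\hat f_3$ is integrated with $F(\xi)/\xi^3$ and yields
$M^2f_3$.

The pole of $\hat f_3$ in (\ref{quark}) needs care. Since $z$ is space-like, we
may first keep $z^+\neq0$. This supplies a factor
$\exp[-ik_T^2z^+/2(1-y)p^+]$. Differentiating before letting $z^+\to0$, and
substituting $1/(1-y)$ as the integration variable, we get
$\partial\hat f_3/\partial k_T^2=-a\,\delta(1-y)/2k_T^2$. Hence
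\begin{equation}
2M^2\frac{\partial f_3}{\partial k_T^2}=-\frac{a}{k_T^2}\frac{f_1(x)}{x^2}.
\end{equation}
In $\Delta_f$ this cancels the contribution of the term $-1$ in $\hat f^\perp$.
The cancellation is a check of Eq.~(\ref{rule}), because these two terms come
from the Feynman gauge ladder graph, which does not depend on $v$.

What remains is
\begin{align}
\Delta_h&=-2\,{\cal R}[h_1],\label{resh}\\
\Delta_f&=\frac{\partial}{\partial x}\bigg\{{\cal R}[f_1]+\frac{a_g}{k_T^2}
\int_x^1d\xi\,\frac{2x-\xi}{\xi^3}\,f_1^g(\xi)\bigg\},\label{resf}\\
{\cal R}[F]&=\frac{a}{k_T^2}\int_x^1\frac{d\xi}{\xi}\,F(\xi)\,
\frac{(\xi-x)\,\zeta}{k_T^2+(\xi-x)^2\zeta}\,,
\end{align}
with the collinear distributions taken at a scale of order $k_T$. For
$k_T\to\infty$ at fixed $\zeta/k_T^2$, the corrections are of higher order in
$\alpha_s(k_T)$ or in $M^2/k_T^2$.

Neither expression can vanish identically. Differentiating ${\cal R}[h_1]=0$
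twice in $x$ gives a homogeneous Volterra equation of the second kind, whose only
solution is $h_1=0$. The bracket in (\ref{resf}) vanishes at $x=1$, and it is
positive for $\frac12<x<1$ if the parton densities are. Moreover, for
$\zeta\gg k_T^2$ one has
${\cal R}[F]\simeq aF(x)\ln(\zeta/k_T^2)/(2xk_T^2)$, so both violations grow as
the link approaches the light cone.

Thus {\it the relation $\Delta_f=0$ fails in QCD for every hadron, and
$\Delta_h=0$ fails for the nucleon whenever its transversity is nonzero}. In both
cases the violation is of the same order as the largest terms in the relation.
It is fixed by twist-2 distributions and persists when all collinear
three-parton correlations are set to zero. The argument of Ref.~\cite{metz09} for
a small violation of the collinear relations therefore does not extend to fixed
$k_T$.

To treat all relations at once we turn to a class of static models. A rigid body
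contains two spherical bags~\cite{bag} of radius $r$, centered at $0$ and at
$d\,\vec e$, where $d-|\vec z|={\cal O}(r)$. A massless quark occupies the state
$\psi=\psi_1+\psi_2$. Here $\psi_{1,2}$ are the degenerate lowest modes of the two
bags, with arbitrary spins and amplitudes. Reversing the sign of the confining
scalar potential of a bag replaces its mode by $\gamma_5\psi_{1,2}$ at the same
energy. In the Dirac representation the integral
$\hat\psi_{1,2}=\int d^3X\,\psi_{1,2}$ is an arbitrary upper spinor for one sign,
and an arbitrary lower spinor for the other. The matrices
$\hat\psi_2\bar{\hat\psi}_1$ therefore span all Dirac matrices.

The body also carries an abelian potential $A^0=\lambda U(\vec X/L)$, where $U$
is smooth with compact support away from the origin. For large $L$ the potential
vanishes inside the bags, so $\psi$ still solves the Dirac equation exactly. Take
$v=n$, with spatial direction $\hat n$. For $L\to\infty$ the staple becomes
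\begin{equation}
\exp\Big\{-ig\int_0^\infty dt\,\big[A^0(\vec X+t\hat n)
-A^0(\vec X+\vec z+t\hat n)\big]\Big\}
\;\to\;e^{ig\lambda\,\vec z\cdot\nabla H(\hat n)},
\end{equation}
where $H(\vec X)=\int_0^\infty dt\,U(t\vec X)/t$. Any smooth real function on the
sphere can be obtained as $H$. The target is a rotational state of the body with
spin $j$ and an arbitrary body-fixed spin state $|\varphi\rangle$. Up to a scalar
factor its correlator is
\begin{equation}\label{rotor}
\int dR\;D(R)\Big[|\varphi\rangle\langle\varphi|\otimes\!\int d^3X\,
\psi(\vec X+R^{-1}\vec z)\,\bar\psi(\vec X)\Big]D(R)^{-1}\,
e^{ig\lambda(R^{-1}\vec z)\cdot\nabla H(R^{-1}\hat n)} .
\end{equation}
For $\lambda=0$ it obeys all LI-relations.

Fix $z$ with $b\neq0$ and $P\cdot z\neq0$, and let ${\cal S}$ be the complex span
of the matrices (\ref{rotor}). This space is finite dimensional. It is therefore
closed under limits, and under derivatives and integrals with respect to the
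model parameters.

For $r\to0$ the overlap in (\ref{rotor}) confines $R$ to two circles: the
rotations $R_\theta$ about $\vec e$, and those reversing $\vec e$. On them
$R^{-1}\hat n$ traces two circles on the sphere, at supplementary polar angles
from $\vec e$. These are distinct because $z^3\neq0$. Let $H$ vanish near the
second one. On the first, $\vec z\cdot\nabla H$ is proportional to the derivative
of $H$ normal to the circle, which can be any smooth real function $c(\theta)$.

Now differentiate at $\lambda=0$ and integrate over $d$. The two tilt angles of
$R$ together with $d$ cover all relative displacements of the two modes, so the
overlap factorizes into $\hat\psi_2\bar{\hat\psi}_1$. After rescaling, the limit
$r\to0$ shows that ${\cal S}$ contains
\begin{equation}
\int d\theta\,c(\theta)\,D(R_\theta)\big[\,|\varphi\rangle\langle\varphi|\otimes
\hat\psi_2\bar{\hat\psi}_1\big]D(R_\theta)^{-1}.
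\end{equation}
Letting $c$ approach a delta function, ${\cal S}$ contains every
$|\varphi\rangle\langle\varphi|\otimes\hat\psi_2\bar{\hat\psi}_1$, and hence all
matrices.

Finally we impose the discrete symmetries. Averaging each body with its mirror
image projects onto the matrices allowed by parity. Averaging with its
time-reversed image adds a term antilinear in $\psi_2$. This term can be separated
by varying the phase of $\psi_2$, so it does not reduce the span. The models thus
span the full space of dimension $8(2j+1)^2$.

We conclude that {\it for every spin, each LI-relation, and each nontrivial
linear combination of them, is violated by some model in this class}. This covers
the T-even and the T-odd relations, as well as the leading-twist relation
(\ref{spin1}). The statement concerns a quark in a classical gauge field. For
physical hadrons in QCD we have established a nonzero violation only for
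$\Delta_f$ and $\Delta_h$, while the formula (\ref{solve}) applies to all
relations.

\begin{thebibliography}{99}
\bibitem{mulders} R.D.~Tangerman, P.J.~Mulders, hep-ph/9408305;
P.J.~Mulders, R.D.~Tangerman, Nucl. Phys. B 461 (1996) 197;
D.~Boer, P.J.~Mulders, Phys. Rev. D 57 (1998) 5780.
\bibitem{kundu} R.~Kundu, A.~Metz, Phys. Rev. D 65 (2002) 014009.
\bibitem{goeke03} K.~Goeke, A.~Metz, P.V.~Pobylitsa, M.V.~Polyakov,
Phys. Lett. B 567 (2003) 27.
\bibitem{schlegel} M.~Schlegel, A.~Metz, hep-ph/0406289.
\bibitem{goeke05} K.~Goeke, A.~Metz, M.~Schlegel, Phys. Lett. B 618 (2005) 90.
\bibitem{kumano21} S.~Kumano, Q.-T.~Song, Phys. Rev. D 103 (2021) 014025.
\bibitem{teckentrup} T.~Teckentrup, A.~Metz, P.~Schweitzer, arXiv:0910.2567.
\bibitem{belitsky} A.V.~Belitsky, D.~M\"uller, Nucl. Phys. B 503 (1997) 279;
A.~Accardi, A.~Bacchetta, W.~Melnitchouk, M.~Schlegel, JHEP 11 (2009) 093.
\bibitem{kanazawa} K.~Kanazawa, Y.~Koike, A.~Metz, D.~Pitonyak, M.~Schlegel,
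Phys. Rev. D 93 (2016) 054024.
\bibitem{extensions} S.~Kumano, Q.-T.~Song, arXiv:2112.13218;
Y.~Koike, K.~Yabe, S.~Yoshida, arXiv:1912.11199;
A.~Rajan, M.~Engelhardt, S.~Liuti, Phys. Rev. D 98 (2018) 074022.
\bibitem{metz09} A.~Metz, P.~Schweitzer, T.~Teckentrup,
Phys. Lett. B 680 (2009) 141.
\bibitem{musch} B.U.~Musch, P.~H\"agler, J.W.~Negele, A.~Sch\"afer,
arXiv:1011.1213.
\bibitem{balitsky} I.I.~Balitsky, V.M.~Braun, Nucl. Phys. B 311 (1989) 541.
\bibitem{burkardt} M.~Burkardt, Phys. Rev. D 88 (2013) 014014.
\bibitem{lorce11} C.~Lorc\'e, B.~Pasquini, arXiv:1104.5651.
\bibitem{bacchetta07} A.~Bacchetta, M.~Diehl, K.~Goeke, A.~Metz, P.J.~Mulders,
M.~Schlegel, JHEP 02 (2007) 093.
\bibitem{boer11} D.~Boer, L.~Gamberg, B.~Musch, A.~Prokudin, JHEP 10 (2011) 021.
\bibitem{lorce15} C.~Lorc\'e, B.~Pasquini, P.~Schweitzer, arXiv:1411.2550.
\bibitem{bacchetta00} A.~Bacchetta, P.J.~Mulders, Phys. Rev. D 62 (2000) 114004.
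\bibitem{dorn} H.~Dorn, Fortsch. Phys. 34 (1986) 11.
\bibitem{ji05} X.~Ji, J.P.~Ma, F.~Yuan, Phys. Rev. D 71 (2005) 034005.
\bibitem{bbdm} A.~Bacchetta, D.~Boer, M.~Diehl, P.J.~Mulders, JHEP 08 (2008) 023.
\bibitem{chen} A.P.~Chen, J.P.~Ma, Phys. Lett. B 768 (2017) 380;
Z.~Xu, A.-P.~Chen, arXiv:2612.01598.
\bibitem{bag} A.~Chodos, R.L.~Jaffe, K.~Johnson, C.B.~Thorn, V.F.~Weisskopf,
Phys. Rev. D 9 (1974) 3471.
\end{thebibliography}

\end{document}
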